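\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}[theorem]{Axiom}
\numberwithin{equation}{section}

\title{Delta-matroids, embedded graphs and non-loop edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chun, Moffatt, Noble and Rueckriemen proved that, in a ribbon graph with $k$
components, the spanning subgraphs with at most $k+n$ boundary components form
a delta-matroid for each $n\geq 0$. They proved the same for those with exactly
$k+1$ boundary components when the ribbon graph is orientable and has an edge.
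We give a short proof of both statements. After one partial duality, the
exchange axiom comes down to the fact that a graph with fewer components than
vertices has an edge that is not a loop. The same argument gives the rank
function of the delta-matroid of a ribbon graph, from which it follows that
this delta-matroid determines the Las~Vergnas, Bollob\'as--Riordan and Krushkal
polynomials.
\end{abstract}

\section{Overview}

The spanning trees of a connected graph satisfy an exchange axiom, and the
reason takes one sentence: deleting an edge cuts a tree in two, and any other
spanning tree has an edge between the pieces. Our aim is to give an equally
plain reason for the exchange properties of graphs in surfaces.

For an embedded graph, viewed as a ribbon graph, the natural thing to count is
the number of boundary components of a spanning subgraph. The subgraphs that
minimise this number are the spanning quasi-trees. Bouchet~\cite{B87,B89},
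working with Euler tours of $4$-regular graphs, found that they form a
delta-matroid. Chun, Moffatt, Noble and Rueckriemen~\cite{CMNR} built their
correspondence between ribbon graphs and delta-matroids on a stronger theorem,
in which the minimum may be exceeded by up to any fixed amount $n$. This is the
theorem that we reprove. Their proof colours the boundary components of one
subgraph and follows the colours as it is changed, an edge at a time, into
another. For Bouchet's case $n=0$, short proofs have since been given by Boyd
and Seb\H{o}~\cite{BS} and by Avohou, Servatius and Servatius~\cite{ASS}.

We compare two edge sets $X$ and $Y$ in a single step. Chmutov's partial
duality~\cite{Ch} provides a ribbon graph with edge set $X\sd Y$ whose vertices
correspond to the boundary components of $X$, and whose faces correspond to
those of $Y$. If it has more vertices than faces, then one of its edges is not
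a loop, and this is the edge to exchange. The argument is the same for every
$n$, and it does not distinguish adding an edge from deleting one. We prove the
one property of partial duals that it uses.

Sections~\ref{s.dm} and~\ref{s.rg} contain the definitions. In
Section~\ref{s.main} we prove the theorem and then compare the proof with its
predecessors. Section~\ref{s.poly}, which is not needed for the theorem,
applies the same lemma to rank functions and polynomials.

\section{Delta-matroids}\label{s.dm}

We write $A\sd B$ for the symmetric difference of $A$ and $B$, and abbreviate
$A\sd\{e\}$ to $A\sd e$. A \emph{delta-matroid} is a pair $(E,\F)$, where $E$
is a finite set and $\F$ is a non-empty family of subsets of $E$, called
\emph{feasible}, for which the following holds.

\begin{axiom}[Symmetric exchange]
If $A,B\in\F$ and $u\in A\sd B$, then $A\sd\{u,v\}\in\F$ for some
$v\in A\sd B$, possibly equal to $u$.
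\end{axiom}

\section{Ribbon graphs}\label{s.rg}

\subsection{Subgraphs and boundary components}

A \emph{ribbon graph} $G=(V,E)$ is a surface with boundary built from a finite
set $V$ of disjoint discs, the \emph{vertices}, and a finite set $E$ of
disjoint rectangles, the \emph{edges}. Two opposite sides of each rectangle,
its \emph{ends}, are glued to arcs on the boundaries of the vertices, and these
$2|E|$ arcs are pairwise disjoint. The other two sides of the rectangle are its
\emph{free sides}. An edge with both ends on one vertex is a \emph{loop}.

For $A\subseteq E$, the \emph{spanning subgraph} $(V,A)$ is the union of the
vertices and the edges in $A$. Let $k(A)$ be its number of connected
components, and $f(A)=f_G(A)$ its number of boundary components. Put
$k(G)=k(E)$. Every connected component has non-empty boundary, so
\begin{equation}\label{e.fk}
 f(A)\geq k(A)\geq k(G).
\end{equation}
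Two disjoint discs joined by a rectangle form a disc, so
\begin{equation}\label{e.forest}
 f(A)=|V|-|A| \qquad\text{if $(V,A)$ is a forest.}
\end{equation}
In particular, the minimum value of $f$ is $k(G)$, and a maximal spanning
forest attains it.

By Euler's formula, the \emph{Euler genus} of $(V,A)$ is
\begin{equation}\label{e.euler}
 \gamma(A)=2k(A)-|V|+|A|-f(A).
\end{equation}
When $(V,A)$ is orientable this is twice the genus, and so is even.

\subsection{Partial duals}

Let $N$ be the closure of the part of the vertex boundaries that is not covered
by ends. The boundary of $(V,A)$ is
\begin{equation}\label{e.bdy}
 N\;\cup\;(\text{the free sides of the edges in }A)\;\cup\;
 (\text{the ends of the edges not in }A).
\end{equation}

Given $X\subseteq E$, discard the interiors of the vertices of $G$ and cap each
boundary component of $(V,X)$ with a new disc. By~\eqref{e.bdy}, every edge
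meets the new discs in a pair of opposite sides. The new discs and the old
edges therefore form a ribbon graph with $f_G(X)$ vertices. It is the
\emph{partial dual} $G^X$ of~\cite{Ch}.

In passing from $G$ to $G^X$, the set $N$ is unchanged, and ends and free sides
trade places on exactly the edges of $X$. So~\eqref{e.bdy} describes the same
curves for $A$ in $G^X$ as for $X\sd A$ in $G$. This gives the standard
identity
\begin{equation}\label{e.dual}
 f_{G^X}(A)=f_G(X\sd A).
\end{equation}

\section{Delta-matroids from boundary components}\label{s.main}

\subsection{The exchange axiom}

\begin{definition}
For a ribbon graph $G=(V,E)$ and an integer $n\geq 0$, let
\[
 \F_{\leq n}=\{A\subseteq E \mid f(A)\leq k(G)+n\}
 \quad\text{and}\quad
 \F_{n}=\{A\subseteq E \mid f(A)=k(G)+n\}.
\]
\end{definition}

\begin{theorem}[Chun, Moffatt, Noble and Rueckriemen
{\cite[Theorem~4.4]{CMNR}}]\label{t.main}
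For every ribbon graph $G=(V,E)$, the following hold.
\begin{enumerate}
\item\label{i.1} $(E,\F_{\leq n})$ is a delta-matroid for each $n\geq 0$.
\item\label{i.2} If $G$ is orientable and $E\neq\emptyset$, then $(E,\F_1)$ is
a delta-matroid.
\end{enumerate}
\end{theorem}

Both parts rest on one lemma.

\begin{lemma}\label{l.main}
If $X,Y\subseteq E$ and $f(Y)<f(X)$, then $f(X\sd e)=f(X)-1$ for some
$e\in X\sd Y$.
\end{lemma}

\begin{proof}
The spanning subgraph of $G^X$ with edge set $X\sd Y$ has $f(X)$ vertices and,
by~\eqref{e.dual}, has $f(Y)$ boundary components. By~\eqref{e.fk} it has fewer
connected components than vertices, so it has an edge $e$ that is not a loop.
Now~\eqref{e.dual} and~\eqref{e.forest} give
$f(X\sd e)=f_{G^X}(\{e\})=f(X)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Write $k=k(G)$, and recall that $\F_0\neq\emptyset$. Applied to two sets that
differ in a single edge, the lemma shows that
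\begin{equation}\label{e.step}
 |f(A\sd e)-f(A)|\leq 1 \qquad\text{for all $A\subseteq E$ and $e\in E$.}
\end{equation}

For Item~\ref{i.1}, let $A,B\in\F_{\leq n}$ and $u\in A\sd B$. Put $X=A\sd u$,
so that $X\sd B=(A\sd B)-\{u\}$. If $X\in\F_{\leq n}$, take $v=u$. Otherwise
$f(X)=k+n+1>f(B)$ by~\eqref{e.step}, and the lemma gives $v\in X\sd B$ with
$f(A\sd\{u,v\})=k+n$.

For Item~\ref{i.2}, every spanning subgraph is orientable, so
$f(A)\equiv|V|+|A|\pmod 2$ by~\eqref{e.euler}. Thus equality always holds
in~\eqref{e.step}. Since $k$ is the minimum of $f$, we get $X\sd e\in\F_1$ for
all $X\in\F_0$ and $e\in E$. In particular $\F_1\neq\emptyset$. Now let
$A,B\in\F_1$ and $u\in A\sd B$, and put $X=A\sd u$. Then $f(X)$ is $k$ or
$k+2$. In the first case $X\neq B$, and every $v\in X\sd B$ satisfies
$A\sd\{u,v\}\in\F_1$. In the second case the lemma supplies such a $v$.
\end{proof}

\subsection{Earlier proofs}

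When $n=0$, Bouchet~\cite{B87,B89} passes to the medial graph and works with
its Euler tours. Booth, Borovik, Gelfand and Stone~\cite{BBGS} use the
cohomology of a punctured surface instead. The proofs nearest to ours are those
of Boyd and Seb\H{o}~\cite{BS} and of Avohou, Servatius and
Servatius~\cite{ASS}, in which the feasible sets correspond to Hamiltonian
cycles of a cubic graph that contain a fixed perfect matching. If switching at
a quadrilateral splits one such cycle in two, then a second Hamiltonian cycle
must pass between the halves, and a switch at that place rejoins them.

Those two proofs are short, but they concern only $n=0$. A route from that case
to the whole of Theorem~\ref{t.main} is given in~\cite[Section~4.3]{CMNR}. Two
inductions identify $\F_{\leq n}$ with the family of sets that differ from a
member of $\F_0$ in at most $n$ elements. One then applies Duchamp's theorem
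that the symmetric differences of the feasible sets of two delta-matroids form
a delta-matroid. The direct proof in~\cite[Lemma~4.5]{CMNR} avoids that theorem
by carrying a colouring of the boundary through a sequence of deletions and
additions, and showing that there is no first step at which two colours merge.

The edge found in Lemma~\ref{l.main} meets two boundary components of $(V,X)$,
as does the edge found in~\cite{ASS,BS,CMNR}. Splicing two closed curves at
such a place is a classical move in the theory of Euler tours
(see~\cite{Ko}). Partial duality is also a familiar tool here: dualising along
a spanning quasi-tree produces a ribbon graph with one vertex (see, for
example,~\cite{VT}). The saving comes from dualising along the
\emph{infeasible} set $A\sd u$. Its boundary components become vertices, so the
required edge is just a non-loop, and a count shows that one exists however
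many vertices there are. No sequence of intermediate subgraphs is needed, and
neither is a reduction to $n=0$.

\section{Rank functions and topological Tutte polynomials}\label{s.poly}

Lemma~\ref{l.main} applies to arbitrary edge sets, and so it also replaces the
inductive arguments of~\cite[Sections~4.3 and~5.6]{CMNR}. Let $D(G)=(E,\F_0)$,
and put
\[ d(A)=\min\{|A\sd F| \mid F\in\F_0\}. \]
The \emph{rank} of $A$ in the delta-matroid $D(G)$ is $|E|-d(A)$.

\begin{corollary}[Chun et al.~\cite{CMNR}]\label{c.rank}
For every $A\subseteq E$ we have $d(A)=f(A)-k(G)$. In particular,
$\F_{\leq n}=\{A\mid d(A)\leq n\}$ and $\F_n=\{A\mid d(A)=n\}$.
\end{corollary}

\begin{proof}
Fix $Y\in\F_0$. Repeated use of Lemma~\ref{l.main} takes $A$ into $\F_0$ by
$f(A)-k(G)$ changes of a single edge. By~\eqref{e.step}, fewer changes cannot
do so.
\end{proof}

We finish with the three polynomials studied in~\cite[Section~6]{CMNR}. Let
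$r(A)=|V|-k(A)$. Let $t(A)$ be $0$ if $(V,A)$ is orientable and $1$ if it is
not. Write $r^*$ and $\gamma^*$ for the functions $r$ and $\gamma$ of the
geometric dual $G^*=G^E$, and put $s(A)=|A|+r^*(E-A)-r^*(E)$. The
\emph{Las~Vergnas}, \emph{Bollob\'as--Riordan} and \emph{Krushkal} polynomials
are, respectively,
\begin{align*}
 L(G)&=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}\,(y-1)^{|A|-s(A)}\,
        z^{s(E)-r(E)-s(A)+r(A)},\\
 R(G)&=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}\,y^{|A|-r(A)}\,
        z^{\gamma(A)}\,w^{t(A)},\\
 K(G)&=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}\,y^{r^*(E)-r^*(E-A)}\,
        a^{\gamma(A)}\,b^{\gamma^*(E-A)}.
\end{align*}

\begin{corollary}[Chun et al.~\cite{CMNR}]
The delta-matroid $D(G)$ determines $L(G)$, $R(G)$ and $K(G)$.
\end{corollary}

\begin{proof}
We express each exponent in terms of $d$. Put $m(A)=\min_{X\subseteq A}d(X)$.
Applying~\eqref{e.fk} and~\eqref{e.forest} to the ribbon graph $(V,A)$ gives
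$k(A)=\min_{X\subseteq A}f(X)$, which equals $k(G)+m(A)$ by
Corollary~\ref{c.rank}. Also $|V|=f(\emptyset)=k(G)+d(\emptyset)$. Hence
\[
 r(A)=d(\emptyset)-m(A)
 \quad\text{and}\quad
 \gamma(A)=2m(A)-d(\emptyset)+|A|-d(A).
\]

If $(V,A)$ is orientable, then $\gamma(X)$ is even for all $X\subseteq A$. If
it is not, orient the discs formed by a maximal spanning forest of $(V,A)$.
Some other edge of $A$ is incompatible with this orientation, and the cycle
that it closes is a M\"obius band. The edge set $X$ of this cycle has
$\gamma(X)=1$. Thus $\gamma$ determines $t$.

Finally, $f_{G^*}(A)=f_G(E-A)$ by~\eqref{e.dual}. The feasible sets of $D(G^*)$
are the minimisers of $f_{G^*}$, so they are the complements of the feasible
sets of $D(G)$. Therefore $D(G)$ determines $D(G^*)$, and with it $r^*$,
$\gamma^*$ and $s$.
\end{proof}

\end{document}
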